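# Charged Rotating Black Hole with an Anisotropic Matter Field: The Maxwell Field for General Radial Pressure

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the Maxwell field of rotating black holes with anisotropic matter whose static seed has $g=-g_{tt}g_{rr}$ different from one. The Kerr-Newman form of the field survives only for $g=1$. If $g(r)\ge[\frac2\pi\arctan(|a|/r)]^2$ outside the horizon, each pair of electric and magnetic charges is carried by exactly one regular stationary axisymmetric field. This field is stable under axisymmetric electromagnetic perturbations. The bound is sharp: if it fails at one radius, suitable choices of the other metric function give exponentially growing fields and neutral electromagnetic hair. We also obtain a closed-form approximation with an error bound, bounds on the horizon potential, and the magnetic moment at first order in $a$.

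## 1 Introduction

Black holes in nature spin, and matter surrounds them. To describe their charge or the electromagnetic extraction of their energy, one needs the Maxwell field in a rotating geometry that is not a vacuum.

The charged version of the Kerr solution [1] was found with the Newman-Janis (NJ) algorithm [2, 3]. Kim, Lee, Lee and Lee applied the algorithm to a black hole with anisotropic matter of radial pressure $p_r=-\varepsilon$ [4]. They then showed that its Maxwell field keeps the Kerr-Newman form [5]. Their static seed has $g=1$, and they asked what the field becomes when $g\neq1$.

The Kerr-Newman form is known to persist on off-shell Carter metrics, where the Maxwell equations separate [6]. The aligned sources studied in [7] again have $p_r=-\varepsilon$. Rotating metrics for general $g$ were constructed by Azreg-Aïnou [8]. In [9] a modified algorithm gives a different geometry, on which the Kerr-Newman field is rescaled to satisfy $\nabla_\nu F^{\mu\nu}=0$. We will see that on the metrics used here, no rescaling satisfies this equation together with $dF=0$ unless $g=1$.

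The closest general results concern axisymmetric fields. Prabhu and Wald proved that their canonical energy is positive on every non-degenerate stationary axisymmetric vacuum black hole [10], and Gudapati constructed a positive energy on Kerr-de Sitter [11]. The proof in [10] uses the vacuum Einstein equations. Without them, a sufficiently large shift vector can make the field unstable [10, 12].

We answer the question of [5] for the metrics of [8], and we locate the border between these two behaviors exactly. Let $R$ be the areal radius of the seed, and let a prime denote the derivative with respect to the affine radial coordinate, so that $R'=g^{-1/2}$. The border is

$$|R'|\arctan\frac{|a|}{R}\le\frac\pi2\qquad\text{everywhere outside the horizon.}\tag{1}$$

Condition (1) is necessary and sufficient for existence, uniqueness and axisymmetric stability to hold for every choice of the remaining metric function. It requires neither slow rotation nor an energy condition. The geometry of [5] always satisfies it, so the field found there is unique and stable in this sense.

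Section 2 describes the geometry. Section 3 constructs the Maxwell tensor. Section 4 treats the horizon potential, stability and the sharpness of (1). Section 5 summarizes the results and their limits.

## 2 Black hole solution

### 2.1 Static black hole

Consider the seed

$$ds^2=-f\,dt^2+\frac gf\,dr^2+r^2d\Omega_2^2,\qquad g>0,\qquad g\to1\ \text{ as } r\to\infty .\tag{2}$$

The Einstein equations give

$$8\pi(\varepsilon+p_r)=\frac{f}{rg^2}\frac{dg}{dr}.$$

Thus $g=1$ means $p_r=-\varepsilon$, and the null energy condition implies $g\le1$ outside the horizon. We introduce the affine coordinate by $dx=\sqrt g\,dr$ and write $r=R(x)$.

### 2.2 Rotating black hole

Put $c=\cos\theta$ and $s=\sin\theta$. In retarded coordinates, the NJ algorithm replaces $R^2$ by $\rho^2=R^2+a^2c^2$ and $f$ by $(R^2f+a^2c^2)/\rho^2$. The Boyer-Lindquist form of the result is [8]

$$ds^2=\Psi\left[-(e^0)^2+(e^1)^2+(e^2)^2+(e^3)^2\right],\tag{3}$$

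$$e^0=\frac{\sqrt\Delta}{\rho}(dt-as^2d\phi),\quad e^1=\frac{\rho\,dx}{\sqrt\Delta},\quad e^2=\rho\,d\theta,\quad e^3=\frac s\rho(S\,d\phi-a\,dt),$$

where

$$S=R^2+a^2,\qquad \Delta=R^2f+a^2,\qquad \Sigma=S^2-a^2s^2\Delta .$$

The algorithm leaves the positive factor $\Psi$ free. The Maxwell equations are conformally invariant, so we set $\Psi=1$. We take $a>0$.

From now on $R(x)$ and $\Delta(x)$ are independent functions. This also covers the versions of [8] obtained in other radial coordinates. We call the geometry *admissible* under the following conditions.

- $R$ and $\Delta$ are smooth on $[x_H,\infty)$, with $R>0$ and $a^2\Delta<S^2$. The last inequality keeps $\partial_\phi$ spacelike.
- $\Delta(x_H)=0<\Delta'(x_H)$, and $\Delta>0$ for $x>x_H$.
- As $x\to\infty$, $R'\to1$, $R''$ is bounded, and $\Delta/x^2$ has a positive limit.

Then $S$, $\rho^2$ and $\sqrt\Sigma$ are uniformly comparable to $R^2$, and $\Delta/R^2$ is bounded. The geometry of [5] has $R=x=r$ and $\Delta=r^2-2Mr+a^2+Q^2-Kr^{2(1-w)}$.

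As in [5], the anisotropic matter is specified by $T^{\rm am}_{\mu\nu}=G_{\mu\nu}/8\pi-T^{\rm EM}_{\mu\nu}$. It is conserved on its own when $F$ satisfies both Maxwell equations.

## 3 Maxwell Tensor

Write $e^{ij}=e^i\wedge e^j$. We combine the frame components of the field into $Z_j=E_j+iB_j$ and set

$$\mathcal F={*F}+iF=\sum_{j=1}^3Z_j\,\omega_j,\qquad \omega_1=e^{23}+ie^{10},\quad\omega_2=e^{31}+ie^{20},\quad\omega_3=e^{12}+ie^{30}.$$

The Maxwell equations are $d\mathcal F=0$. The complex charge is $q=Q+iP=\frac1{4\pi}\oint\mathcal F$.

### 3.1 The Kerr-Newman form

The field of [5] is aligned with the frame, meaning $Z_2=Z_3=0$. We first look for all fields $\mathcal F=Z\omega_1$, with no symmetry assumed. We have

$$\omega_1=-dc\wedge(S\,d\phi-a\,dt)+i\,dx\wedge(dt-as^2d\phi),$$

$$d\omega_1=-2(RR'+iac)\,dx\wedge dc\wedge d\phi .$$

Two components of $d\mathcal F=0$ read $SZ_t+aZ_\phi=0$ and $as^2Z_t+Z_\phi=0$. Their determinant is $\rho^2$, so $Z_t=Z_\phi=0$. The other two give

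$$Z_c=-iaZ_x,\qquad \rho^2Z_x=-2(RR'+iac)Z .$$

Where $Z\ne0$, equality of the mixed derivatives of $\ln Z$ requires

$$(R^2+a^2c^2)\left[1+(RR')'\right]=2\left(R^2R'^2+a^2c^2\right).$$

The coefficient of $c^2$ gives $(RR')'=1$, and the remaining terms then give $R'^2=1$. Conversely, for $R'=\pm1$ the solutions are $Z=q/(R\mp iac)^2$.

**Result 1.** *A nowhere vanishing aligned Maxwell field exists on a connected open region only if $R'=\pm1$ there, and it then has the Kerr-Newman form. For the seed (2), this happens exactly when $g=1$.*

### 3.2 Reduction to one equation

We must therefore allow $Z_2\neq0$. For an axisymmetric field, the contraction $\iota_\phi\mathcal F$ with $\partial_\phi$ is closed, so $\iota_\phi\mathcal F=d\Phi$. This is Ernst's potential [13], also used in [10, 11]. It is constant on each half of the axis, and we normalize it by

$$\Phi|_{c=\pm1}=\pm q .$$

Since $\iota_\phi e^0=-as^2\sqrt\Delta/\rho$ and $\iota_\phi e^3=sS/\rho$, we find

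$$\Phi_t=is\sqrt\Delta\,Z_3,\qquad \Phi_x=ias^2Z_1+\frac{sS}{\sqrt\Delta}Z_2,\qquad \Phi_c=SZ_1-ias\sqrt\Delta\,Z_2 .$$

Define

$$D=\partial_x-\frac{ias^2}{S}\partial_c,\qquad W=\frac{\rho^2\Delta}{s^2\Sigma},\qquad \mu=\frac{\rho^2}{s^2\Delta}.$$

The components of the Maxwell tensor are then

$$Z_1=\frac{\Phi_c}{S}+\frac{ia\Delta}{\Sigma}D\Phi,\qquad Z_2=\frac{S\sqrt\Delta}{s\Sigma}D\Phi,\qquad Z_3=-\frac{i\Phi_t}{s\sqrt\Delta}.\tag{4}$$

In coordinates,

$$\mathcal F=d\phi\wedge d\Phi+(G_xdx+G_cdc)\wedge dt+i\mu\Phi_t\,dx\wedge dc,\tag{5}$$

$$G_x=iZ_1+\frac{asZ_2}{\sqrt\Delta}=\frac aS\Phi_x+\frac{i\rho^2}{S^2}\Phi_c-\frac{as^2}{S}WD\Phi,$$

$$G_c=aZ_1-\frac{i\sqrt\Delta Z_2}{s}=\frac aS\Phi_c-iWD\Phi .$$

Only one component of $d\mathcal F=0$ remains, namely $\mu\Phi_{tt}=i(\partial_xG_c-\partial_cG_x)$. Hence all the axisymmetric Maxwell equations are equivalent to

$$\mu\Phi_{tt}=\mathcal L\Phi\equiv\partial_x(WD\Phi)+\frac{ia}{S}\partial_c(s^2WD\Phi)+\frac{\partial_c(\rho^2\Phi_c)-2iaRR'\Phi_c}{S^2}.\tag{6}$$

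### 3.3 The angular inequality

Double integrals below run over $x>x_H$ and $|c|<1$, with measure $dx\,dc$. Introduce the Hermitian forms

$$b_x(u,v)=\frac1{S^2}\int_{-1}^1\left[\rho^2u_c\bar v_c+iaRR'(u_c\bar v-u\bar v_c)\right]dc,$$

$$\mathcal B(u,v)=\iint W\,Du\,\overline{Dv}+\int_{x_H}^\infty b_x(u,v)\,dx .\tag{7}$$

We abbreviate $\mathcal B[u]=\mathcal B(u,u)$, and similarly for other forms. A *test function* is $v=s^2\psi$, with $\psi$ smooth and compactly supported on $[x_H,\infty)\times[-1,1]$. Since $W$ vanishes at the horizon and $v$ vanishes on the axis, integration by parts gives $\mathcal B(\Phi,v)=-\iint\bar v\,\mathcal L\Phi$.

The first term of (7) is non-negative, and $b_x$ does not contain $\Delta$. To determine the sign of $b_x$, put

$$\xi=\arctan\frac{ac}{R},\qquad\alpha=\arctan\frac aR,\qquad\gamma(x)=\frac2\pi|R'|\alpha .$$

Condition (1) is $\gamma\le1$. Using $d\xi=aR\,dc/\rho^2$, we obtain

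$$b_x[u]=\frac{aR}{S^2}\int_{-\alpha}^{\alpha}\left[|u_\xi|^2-2R'\,{\rm Im}(\bar uu_\xi)\right]d\xi .\tag{8}$$

If $u$ vanishes on the axis, it traces a closed curve in the complex plane. We can then use Hurwitz's Fourier argument for the isoperimetric inequality. Expanding $u=\sum_n\hat u_ne^{i\pi n\xi/\alpha}$ gives

$$\int|u_\xi|^2d\xi=2\alpha\sum_n\Big(\frac{\pi n}\alpha\Big)^2|\hat u_n|^2,\qquad \int{\rm Im}(\bar uu_\xi)\,d\xi=2\alpha\sum_n\frac{\pi n}\alpha|\hat u_n|^2 .$$

Since $|n|\le n^2$,

$$b_x[u]\ge\frac{1-\gamma(x)}{S^2}\int_{-1}^1\rho^2|u_c|^2dc .\tag{9}$$

Equality holds for

$$u_*=1+\exp\left(i\pi\,{\rm sgn}(R')\,\xi/\alpha\right),\tag{10}$$

which vanishes at $\xi=\pm\alpha$.

### 3.4 Existence and uniqueness

We call a stationary field *regular* if it is smooth on the exterior, on the axis and across the future horizon, and if $\iint R^2\sum_j|Z_j|^2$ converges at large $x$.

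Let $\mathcal H$ be the completion of the test functions in the norm

$$\|u\|^2=\iint\frac1{R^2}\left(\frac{\Delta|u_x|^2}{s^2}+|u_c|^2\right)=\iint\frac{s^2}{R^2}\left(\Delta|\psi_x|^2+s^2|\psi_c|^2+2|\psi|^2\right),\tag{11}$$

where $u=s^2\psi$. The second expression follows by integrating by parts in $c$. It shows, with a cutoff at large $x$, that every smooth $\psi$ of finite norm defines an element of $\mathcal H$.

For a regular stationary axisymmetric field, $\Phi_t$ is constant and vanishes on the axis, so $\Phi_t=0$. Therefore $\Phi=qc+u$, where $u=s^2\psi$ and $\psi$ is smooth up to the horizon. By (4), $u\in\mathcal H$. Equation (6) becomes

$$\mathcal B(qc+u,v)=0\qquad\text{for all } v\in\mathcal H .\tag{12}$$

The functional $v\mapsto\mathcal B(c,v)$ is bounded, because $W|Dc|^2=O(x^{-4})$ and $\rho^2/S^2=O(x^{-2})$. We analyze (12) in three steps.

**Every solution of (12) is a regular field.** Expand (6). The mixed second derivatives cancel, leaving

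$$\mathcal L(qc+s^2\psi)=\frac{\rho^2}\Sigma\left[(\Delta\psi_x)_x+s^2\psi_{cc}-4c\psi_c\right]+\dots\tag{13}$$

The omitted terms are linear in $\Delta\psi_x$, $s^2\psi_c$, $\psi$ and $q$, with smooth coefficients.

We use the standard device of lifting to higher dimension. Regard $\psi$ as a function on $\mathbb R^2\times S^4$ that is invariant under $O(2)\times O(4)$. Here $x-x_H=|z|^2$ for $z\in\mathbb R^2$, and $c$ is the height function on $S^4$. Then:

- The volume element is proportional to $s^2dx\,dc$, and (11) is locally equivalent to the Sobolev $H^1$ norm.
- The operator $s^2\partial_c^2-4c\partial_c$ is the Laplacian of $S^4$.
- Since $\Delta$ has a simple zero, $\partial_x\Delta\partial_x$ is a smooth elliptic operator on $\mathbb R^2$.
- The vector fields $\Delta\partial_x$ and $s^2\partial_c$ are smooth.

Thus (13) is elliptic with smooth coefficients on a manifold without boundary. Averaging over the symmetry group shows that invariant test functions suffice. Interior elliptic regularity makes $\psi$ smooth on $\mathbb R^2\times S^4$. A smooth even function is a smooth function of the square of its argument [14], so $\psi$ is smooth on $[x_H,\infty)\times[-1,1]$.

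In ingoing coordinates, $d\tilde t=dt+S\,dx/\Delta$ and $d\tilde\phi=d\phi+a\,dx/\Delta$, the form $\omega_1$ keeps its expression. Also,

$$Z_2\omega_2=\frac{S\,D\Phi}{s^2\Sigma}\left[s^2(S\,d\tilde\phi-a\,d\tilde t)\wedge dx-i\,dc\wedge\left(\Delta(d\tilde t-as^2d\tilde\phi)-\rho^2dx\right)\right].$$

Both $Z_1$ and $D\Phi/s^2=\psi_x-ia\Phi_c/S$ are smooth. Hence $\mathcal F$ is smooth on the axis and the horizon. The condition at infinity follows from (4) and $u\in\mathcal H$.

**The Fredholm alternative holds.** Split $\mathcal B=\mathcal P+\mathcal T$, where

$$\mathcal P[u]=\iint\left(W|Du|^2+\frac{\rho^2}{S^2}|u_c|^2\right).$$

This is equivalent to $\|u\|^2$. Indeed, $W$ is comparable to $\Delta/(s^2R^2)$, and $W|as^2u_c/S|^2\le C|u_c|^2/R^2$.

By the Poincaré inequality in $c$, the part of $\mathcal T(u,v)$ from $x>X$ is at most $C\|u\|\|v\|/X$. In the part from $x<X$, each term has an undifferentiated factor, so this part is compact by Rellich's theorem. Hence $\mathcal T$ is compact.

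It follows that (12) has exactly one solution for each $q$, unless it has a nonzero solution with $q=0$.

**Condition (1) excludes that exception.** Let $\gamma\le1$. By (9), $\mathcal B\ge0$ on $\mathcal H$. Suppose $\mathcal B[u]=0$. Then $Du=0$. Moreover $u=0$ at large $x$, because $\gamma\to0$ there.

In the variables $\int a\,dx/S$ and ${\rm artanh}\,c$, the equation $Du=0$ is the Cauchy-Riemann equation. So $u=0$ everywhere.

A strictly positive form that differs from a coercive one by a compact form is coercive. There are therefore constants $\beta_\pm>0$ with

$$\beta_-\|u\|^2\le\mathcal B[u]\le\beta_+\|u\|^2 .\tag{14}$$

This also constructs the solution. Start from $u_0=0$ and define $u_{n+1}$, using the inner product of (11), by

$$\langle u_{n+1}-u_n,v\rangle=-\beta_+^{-1}\mathcal B(qc+u_n,v)\qquad\text{for all }v\in\mathcal H.\tag{15}$$

By (14), each step multiplies the error by at most $1-\beta_-/\beta_+$. The left side of (15) is the non-rotating problem. It separates into radial equations in the basis $s^2\,dP_l/dc$, where $P_l$ are the Legendre polynomials and $l\ge1$.

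**Result 2.** *If an admissible geometry satisfies (1), there is exactly one regular stationary axisymmetric Maxwell field for each $Q$ and $P$. Its components are (4), and the iteration (15) converges to it geometrically.*

### 3.5 Closed-form approximation

Assume $\gamma<1$ everywhere. The angular part of (6) is the equation $\Phi_{\xi\xi}=2iR'\Phi_\xi$. Its solution with boundary values $\pm q$ is

$$\Phi_0=q\,\frac{e^{2iR'\xi}-\cos2R'\alpha}{i\sin2R'\alpha},\tag{16}$$

understood as a limit where $R'=0$. The corresponding radial field is

$$\frac{\partial_c\Phi_0}{S}=\frac{2aRR'\,q}{S\rho^2\sin2R'\alpha}\left(\frac{R+iac}{R-iac}\right)^{R'} .$$

For $R'=1$ we have $\sin2\alpha=2aR/S$, and this reduces to $q/(R-iac)^2$.

The difference $\Phi_0-qc$ is $s^2a/R$ times a smooth function of $(a/R,R',c)$. Since $R''$ is bounded, it belongs to $\mathcal H$. Put

$$\chi=\Phi-\Phi_0,\qquad\delta^2=\iint W|D\Phi_0|^2 .$$

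By construction $b_x(\Phi_0,\chi)=0$. Taking $v=\chi$ in (12), and using the Cauchy-Schwarz inequality and (9), gives

$$\mathcal B[\chi]=-\iint W\,D\Phi_0\,\overline{D\chi}\le\delta\,\mathcal B[\chi]^{1/2}.$$

**Result 3.** *If $\gamma<1$ everywhere, the exact potential satisfies*

$$(1-\max\gamma)\,\mathcal P[\Phi-\Phi_0]\le\mathcal B[\Phi-\Phi_0]\le\delta^2 .\tag{17}$$

*For $q\ne0$, Result 1 shows that $\delta$ vanishes exactly when $R'\equiv1$.*

### 3.6 Magnetic moment

For $g=1$ the magnetic moment is $\mathcal M=Qa$ [5]. To see how it changes, hold $R$ and $\Delta$ fixed and expand in $a$, with $q=Q$ and $f=\Delta/R^2$. The expansion is justified in $\mathcal H$, because (12) depends analytically on $a$ and is uniquely solvable at $a=0$.

We find $\Phi=Q(c-iahs^2)+O(a^2)$, so that $A_\phi=Qah(x)s^2$ at first order. Equation (6) gives

$$\left[f\left(h'+R^{-2}\right)\right]'-\frac{2h}{R^2}+\frac{2R'}{R^3}=0 .$$

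Write $h=U+\eta$, where $U=\int_x^\infty dx/R^2$. Then

$$(f\eta')'-\frac{2\eta}{R^2}=-j,\qquad j=\frac2{R^2}\left(\frac{R'}R-U\right).$$

Suppose that $R'-1$ and $f-1$ are $O(x^{-\epsilon})$ for some $0<\epsilon<1$. Then $j=O(x^{-3-\epsilon})$.

In the variable $\ln x$, the homogeneous equation is an integrable perturbation of a constant-coefficient system with exponents $2$ and $-1$. By Levinson's theorem [15], it has solutions asymptotic to $x^2$ and $x^{-1}$. The solution $p$ that is regular and positive at the horizon is increasing, so we can normalize it by $p\sim x^2$. The decaying solution is $k=3p\int_x^\infty dx/(fp^2)\sim1/x$. Variation of parameters gives the regular solution

$$\eta=\frac k3\int_{x_H}^xpj\,dx+\frac p3\int_x^\infty kj\,dx .$$

The moment of the first-order field, $\mathcal M=Qa\lim_{x\to\infty}xh$, is therefore

$$\frac{\mathcal M}{Qa}=1+\frac23\int_{x_H}^\infty\frac p{R^2}\left(\frac{R'}R-U\right)dx .\tag{18}$$

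If $R'\ge1$ everywhere, then $U\le1/R\le R'/R$. If $0<R'\le1$ everywhere, both inequalities are reversed.

**Result 4.** *At first order in $a$, the magnetic moment is (18). Suppose $g\not\equiv1$. Then $\mathcal M/Qa>1$ if $g\le1$, as the null energy condition for the seed requires, and $\mathcal M/Qa<1$ if $g\ge1$.*

## 4 Energy extraction from a rotating black hole

### 4.1 Horizon potential

A particle of charge $e$ that crosses the horizon obeys $E-\Omega_HL\ge eV$, where $\Omega_H=a/S(x_H)$ and $V$ is the horizon potential. Thus $V$ limits the energy that charged particles can extract. We take $q=Q>0$ and $\gamma<1$ everywhere.

For the stationary solution, $G_xdx+G_cdc=d\Gamma$ for some function $\Gamma$. By (5), the gauge potential is $A={\rm Im}(\Gamma\,dt-\Phi\,d\phi)$. The formula for $G_c$ shows that $\Gamma-\Omega_H\Phi$ is constant on the horizon. We set $V=-(A_t+\Omega_HA_\phi)|_H$, in the gauge where the spherical mean of $A_t$ vanishes at infinity.

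Using $\int c\,\Phi_c\,dc=-\int\Phi\,dc$ and the formula for $G_x$, we obtain

$$i\,\mathcal B(\Phi,c)=\iint\partial_x\left(\Gamma-\frac aS\Phi\right).$$

The integral converges absolutely. The quantity $(a/S)\int\Phi\,dc$ tends to zero at infinity, because its derivative is integrable and $\Phi-Qc\in\mathcal H$. Taking the imaginary part gives ${\rm Re}\,\mathcal B(\Phi,c)=2V$. By (12), $\mathcal B[\Phi]=Q\,\mathcal B(\Phi,c)$, so

$$\mathcal B[\Phi]=2QV .$$

Substituting (16) into (8) gives

$$b_x[\Phi_0]=\frac{4Q^2aRR'\cot2R'\alpha}{S^2}.$$

We now have two expressions for $\mathcal B[\Phi]$:

$$\mathcal B[\Phi]=\int b_x[\Phi_0]\,dx+\int b_x[\chi]\,dx+\iint W|D\Phi|^2=\int b_x[\Phi_0]\,dx+\delta^2-\mathcal B[\chi].$$

The first uses $b_x(\Phi_0,\chi)=0$ and gives a lower bound. The second uses $\mathcal B(\Phi,\chi)=0$ and gives an upper bound.

**Result 5.** *The horizon potential satisfies*

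$$V_0\le V\le V_0+\frac{\delta^2}{2Q},\qquad V_0=2Qa\int_{x_H}^\infty\frac{RR'\cot2R'\alpha}{S^2}\,dx .\tag{19}$$

*The equality $V=V_0$ holds exactly when $R'\equiv1$.*

Indeed, equality forces $D\Phi=0$, so Result 1 applies. In that case (19) returns the Kerr-Newman value $V=Qr_H/(r_H^2+a^2)$.

### 4.2 Stability

The form $\mathcal T$ is proportional to the gradient of the angular velocity $a/S$. Through this term an axisymmetric field can draw energy from the differential rotation of the geometry.

Consider a smooth axisymmetric perturbation $u$ whose initial data have compact support in $x>x_H$. Light rays obey $|dx/dt|\le\Delta/\sqrt\Sigma$, so the support remains compact at each finite $t$. Equation (6) then conserves

$$\mathcal E=\iint\mu|u_t|^2+\mathcal B[u].$$

If (1) holds, (14) gives, for all $t$,

$$\iint\mu|u_t|^2+\beta_-\|u\|^2\le\mathcal E .\tag{20}$$

By (4), this bounds $\iint R^2\left(|Z_1|^2+|Z_2|^2+|Z_3|^2\right)$ for the perturbation, uniformly in time. This is the sense in which we call the field stable.

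Now suppose instead that $\mathcal B[v]<0$ for a test function $v$ supported in $x>x_H$. We follow the energy argument of [16], applied to black holes in [12]. Take the initial data

$$u=v,\qquad u_t=\sigma v,\qquad\sigma=\left(\frac{-\mathcal B[v]}{\iint\mu|v|^2}\right)^{1/2}.$$

These data satisfy the Maxwell constraints by (5), and they have $\mathcal E=0$.

Let $I=\iint\mu|u|^2$. Equation (6) and the Cauchy-Schwarz inequality give

$$\ddot I=2\iint\mu|u_t|^2-2\mathcal B[u]=4\iint\mu|u_t|^2\ge\frac{\dot I^2}{I}.$$

So $\ln I$ is convex, with initial slope $2\sigma$. It follows that $\dot I\ge2\sigma I$ and

$$\iint\mu|u_t|^2\ge\sigma^2I(0)\,e^{2\sigma t}.$$

Since $\mathcal E=0$, inequality (9) also gives

$$\iint_{\gamma>1}(\gamma-1)\frac{\rho^2}{S^2}|u_c|^2\ge\sigma^2I(0)\,e^{2\sigma t}.\tag{21}$$

The complex flux density $u_c$ therefore grows exponentially within the bounded range of radii where (1) fails.

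### 4.3 Sharpness of the bound

Suppose that $\gamma>1$ somewhere. Then $\gamma>1$ on a compact interval $J\subset(x_H,\infty)$ of positive length. Choose a smooth function $0\le\zeta\le1$ with compact support in $(x_H,\infty)$ and with $\zeta=1$ on $J$. For any admissible $\Delta$, set

$$\Delta_\lambda=\left[1-(1-\lambda)\zeta\right]\Delta,\qquad0<\lambda\le1 .$$

Each $\Delta_\lambda$ is admissible, and it agrees with $\Delta$ near the horizon and near infinity. The space $\mathcal H$ is the same for all $\lambda$, and the forms $\mathcal B_\lambda$ are norm-continuous in $\lambda$. On $J$ we have $W_\lambda\le\lambda W$.

Take $N$ nonzero smooth functions $\zeta_n(x)$ with disjoint supports in $J$. Put $v_n=\zeta_nu_*$, with $u_*$ given by (10). Since $u_*$ saturates (9),

$$\mathcal B_\lambda[v_n]\le\lambda\iint W|Dv_n|^2-\iint(\gamma-1)\frac{\rho^2}{S^2}|\partial_cv_n|^2 .$$

The right side is negative for small $\lambda$. By Sec. 4.2, all these geometries have exponentially growing fields.

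The $v_n$ are mutually orthogonal for $\mathcal B_\lambda$, and $N$ is arbitrary. Hence the number of negative directions of $\mathcal B_\lambda$ tends to infinity as $\lambda\to0$. This number is finite for each $\lambda$, because $\mathcal T$ is compact. It is also locally constant wherever $\mathcal B_\lambda$ is non-degenerate.

Consequently $\mathcal B_\lambda$ has a kernel along some sequence $\lambda\to0$. By Sec. 3.4, each nonzero element of the kernel is a nonzero regular stationary field with $Q=P=0$. Combining this with Result 2 and (20) gives the main result.

**Result 6.** *Fix $a$, $x_H$ and $R(x)$ as in Sec. 2.2. The following statements are equivalent.*

1. *Condition (1) holds for all $x\ge x_H$.*
2. *For every admissible $\Delta$, each pair $(Q,P)$ is carried by exactly one regular stationary axisymmetric Maxwell field.*
3. *For every admissible $\Delta$, smooth axisymmetric Maxwell fields with compactly supported initial data are stable in the sense of Sec. 4.2.*

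*If (1) fails, any admissible $\Delta$ can be changed on a compact interval so that exponentially growing fields exist. The change can also be chosen so that a nonzero neutral stationary field exists.*

## 5 Summary and discussions

The Kerr-Newman form found in [5] is special to $g=1$. For other seeds the field is not aligned with the frame, and its horizon potential and magnetic moment change according to (19) and (18). Its existence, uniqueness and stability are controlled by (1), which for the seed (2) reads

$$g(r)\ge\left[\frac2\pi\arctan\frac{|a|}r\right]^2 .$$

This holds at every spin if $g\ge1$, which includes the geometry of [5]. It holds for all $g\ge1/4$ if $|a|$ does not exceed the horizon value of $r$. It also covers a test Maxwell field on the Kerr-Sen metric [17], where $R^2=x(x+2b)$ with $b\ge0$ and $x_H\ge a$, so that $\gamma\le2/\pi$.

Apart from Result 1, the analysis concerns axisymmetric fields and non-degenerate horizons. The metric is held fixed in the stability analysis, so coupled perturbations of the metric and matter are not treated. As in [5], the matter is specified by its energy-momentum tensor, and we do not claim that the unstable examples obey an energy condition. When (1) fails, a particular $\Delta$ may still be stable. It remains open whether (1) also gives uniqueness among stationary fields that are not axisymmetric.

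## References

[1] R. P. Kerr, Phys. Rev. Lett. **11**, 237 (1963).

[2] E. T. Newman and A. I. Janis, J. Math. Phys. **6**, 915 (1965).

[3] E. T. Newman et al., J. Math. Phys. **6**, 918 (1965).

[4] H.-C. Kim, B.-H. Lee, W. Lee and Y. Lee, Phys. Rev. D **101**, 064067 (2020).

[5] H.-C. Kim, B.-H. Lee, W. Lee and Y. Lee, "Charged Rotating Black Hole with an Anisotropic Matter Field: Solution of the Maxwell Field," arXiv:2112.04131.

[6] V. P. Frolov, P. Krtouš and D. Kubizňák, arXiv:1705.00943 and arXiv:1802.09491.

[7] H.-C. Kim, "A master equation for Carter-separable stationary axisymmetric spacetimes and compatible sources," arXiv:2606.03758.

[8] M. Azreg-Aïnou, "Generating rotating regular black hole solutions without complexification," arXiv:1405.2569.

[9] H.-C. Kim, S.-W. Kim, B.-H. Lee and W. Lee, "Charged traversable wormholes: charge without charge," arXiv:2405.10013.

[10] K. Prabhu and R. M. Wald, "Stability of stationary-axisymmetric black holes in vacuum general relativity to axisymmetric electromagnetic perturbations," arXiv:1708.03248.

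[11] N. Gudapati, "A Positive-Definite Energy Functional for Axially Symmetric Maxwell's Equations on Kerr-de Sitter Black Hole Spacetimes," arXiv:1710.11294.

[12] K. Prabhu and R. M. Wald, Commun. Math. Phys. **340**, 253 (2015).

[13] F. J. Ernst, Phys. Rev. **168**, 1415 (1968).

[14] H. Whitney, Duke Math. J. **10**, 159 (1943).

[15] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chapter 3.

[16] G. Laval, C. Mercier and R. Pellat, Nucl. Fusion **5**, 156 (1965).

[17] A. Sen, Phys. Rev. Lett. **69**, 1006 (1992).
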